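\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Rigorous derivation of a spinorial drift-diffusion model]{Rigorous derivation
of a spinorial drift-diffusion model for quantum electron transport in graphene}
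\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonlinear drift-diffusion system for the particle density and the full spin
vector is derived rigorously from the spinorial Wigner--BGK--Poisson system.
The collision operator involves the exact quantum Maxwellian, which minimizes the
von Neumann free energy for a given matrix-valued density. The scaled Planck constant
and the relaxation time $\tau$ vanish at the same rate. For smooth periodic
data of arbitrary size with positive definite density, in up to three dimensions and
on any finite time interval, it is shown that the kinetic problem has a unique
solution for small $\tau$. Its density converges with rate $\tau$ to a global
classical solution of the limit system, which contains a Landau--Lifshitz term of
quantum origin. This justifies the first model obtained formally by Zamponi and
J\"ungel, with a correction of its zeroth-order term in two dimensions.
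\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

An electron in graphene has a two-component wave function, and the Hamiltonian
couples these components to the momentum. The same structure occurs in
semiconductors with Rashba or Dresselhaus interaction. The macroscopic state of such
an electron gas is a Hermitian matrix $N=n_0\sigma_0+\vec n\cdot\vec\sigma$, where
$n_0$ is the particle density, $\vec n$ is the spin vector, and $\sigma_j$ are
the Pauli matrices. Spin devices are commonly modeled by drift-diffusion equations
for $N$. A basic question is whether these equations follow from quantum kinetic
theory.

A systematic way to derive them goes back to Degond and Ringhofer \cite{DeRi03}.
Collisions are described by a BGK operator that relaxes the Wigner function
to the quantum Maxwellian, i.e.\ to the state of least free energy with the same
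density. Formal expansions then yield diffusion models for spinless particles
\cite{DMR05}, for two spin components \cite{BaMe10}, and for the full spin vector
\cite{BHJ22,ZaJu13}. Zamponi and J\"ungel \cite{ZaJu13} let the scaled Planck
constant $\eps$ and the scaled relaxation time $\tau$ tend to zero at the same rate.
Their first model, called QSDE1, has the structure
\begin{equation}\label{1.qsde}
\begin{aligned}
  \pa_t n_0 &= \diver(\na n_0+n_0\na V), \\
  \pa_t\vec n &= \sum_j D_j\big(D_j\vec n+\vec n\,\pa_jV
  +\vec b[\vec n/n_0]\times D_j\vec n\big),\qquad
  D_j\vec n=\pa_j\vec n-\vec e_j\times\vec n,
\end{aligned}
\end{equation}
where $V$ is the self-consistent potential, $\vec e_j$ are the unit vectors, and
$\vec b$ is given in \eqref{2.b}. The term with $\vec b$ is of Landau--Lifshitz type,
although there is no exchange interaction in the model. It arises because the quantum
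Maxwellian itself carries a spin current of order $\eps$, which the diffusive scaling
multiplies by $1/\tau$. This residual current is also the reason why the usual
diffusion limit cannot be performed at fixed $\eps$; see \cite{BHJ22}.

Diffusion limits of linear spinor Boltzmann equations were studied in
\cite{ElH14,PoNe11}. These equations involve classical Maxwellians, and the
nonlinear term in \eqref{1.qsde} does not appear. The analysis of quantum
Maxwellians has concentrated on spinless particles. The minimization problem is treated
in \cite{DuPi19,MePi10}, the kinetic equation in one dimension in \cite{MePi17},
and the associated diffusion model in one dimension and near equilibrium in
\cite{Pin19}. Semiclassical and diffusion limits are listed as open problems in
\cite{MePi17}. For the full spin vector, all derivations from the quantum entropy
principle that we know of are formal, and a rigorous treatment is described in
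\cite{BHJ22} as out of reach even in simple cases. The analytical results of
\cite{ZaJu13} concern weak solutions of the macroscopic model only.

In this paper, we prove the passage from the spinorial Wigner equation to
\eqref{1.qsde}. We allow for any number of internal states, any constant linear
spin-orbit coupling, and dimensions $d\le 3$. Let $\eps=\kappa\tau$ with an arbitrary
fixed $\kappa>0$, and let the initial density be smooth, periodic, and positive
definite. We show that the limit system has a global classical solution $\bar N$
(Theorem \ref{thm.limit}). Our main result, Theorem \ref{thm.main}, states that for
every $T>0$ and all sufficiently small $\tau$, the Wigner--BGK--Poisson system has a
unique solution on $[0,T]$, whose density satisfies
$$
  \sup_{0\le t\le T}\|N(t)-\bar N(t)\|_{H^m}\le C\tau .
$$
The quantum Maxwellian is not replaced by an expansion, and its existence is part of
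the assertion. No smallness of the data or of the polarization is required, and the
initial Wigner function need not be close to a local equilibrium. The result also
identifies the correct zeroth-order term in two dimensions, which differs from the one
stated in \cite{ZaJu13}; see Section \ref{sec.limit}. We do not treat the second model
of \cite{ZaJu13}, boundary conditions, or estimates that are uniform in $T$.

There are two main difficulties. First, the Landau--Lifshitz term is of the same order
as the diffusion, so the quantum correction is not a perturbation. Second, the
semiclassical expansion of the quantum Maxwellian loses derivatives and gives no
information on wavelengths below $\eps$, while a stability estimate has to cover all
wavelengths. We therefore estimate the whole Dyson series of the quantum Maxwellian, in
a norm that weights the incoming and the outgoing momentum. This norm gains exactly
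the two semiclassical derivatives that are lost when the density constraint is inverted.

The key observation concerns the following map: pass from a density to its quantum
Maxwellian, let this state move freely for a time $s$, and take the density again.
After linearization and freezing of the coefficients, the map multiplies each matrix
entry of the Fourier mode $k$ by
$$
  e^{-\tau^2s^2|k|^2/2}\int_0^1 e^{\ii\eps\tau s(u-1/2)|k|^2}\,d\mathbb{P}(u),
$$
where $\mathbb{P}$ is a probability measure depending on the entry, the background
density, and $\eps k$. Hence, the map is a contraction for every wavelength and
every polarization. The Landau--Lifshitz term is the leading part of its phase.
A G\aa rding inequality turns this into a parabolic estimate, and velocity averaging
controls the shortest waves.

We introduce the kinetic and the macroscopic model in Section \ref{sec.model}.
Section \ref{sec.anal} provides global classical solutions to the macroscopic
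model, and Section \ref{sec.diff} contains the statement and the proof of the
diffusion limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Modeling}\label{sec.model}

\subsection{The kinetic model}

Let $d\le3$, $\T^d=(\R/2\pi\Z)^d$, and let $a_1,\ldots,a_d$ be constant Hermitian
$r\times r$ matrices. Matrices carry the Frobenius norm, and repeated indices $j$ are
summed from $1$ to $d$. We set
$$
  h_\beta(p)=\frac12\sum_{j=1}^d(p_j+\beta a_j)^2,\qquad
  H=h_\eps(-\ii\eps\na),\qquad D_jX=\pa_jX+\ii[a_j,X].
$$
A Wigner function $w(x,p)=\sum_{k\in\Z^d}\widehat w(k,p)e^{\ii k\cdot x}$ is a
Hermitian matrix-valued function on $\T^d\times\R^d$, with density
$\Pi w=\int_{\R^d}w\,dp$. Its Weyl quantization $\Op_\eps(w)$ is a periodic operator on
$L^2(\R^d;\C^r)$, which we always understand fiberwise in the Bloch decomposition. The
mode $\widehat w(k,p)e^{\ii k\cdot x}$ maps the momentum $p_-$ to $p_+$, where
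$p_\pm=p\pm\eps k/2$.

The Wigner--BGK--Poisson system in the diffusive scaling reads as
\begin{align}
  &\tau^2\pa_tw+\tau(\cT+\theta[V])w=g[N]-w,\qquad N=\Pi w,\qquad w(0)=w^0,
  \label{2.w}\\
  &-\lambda_D^2\Delta V=n_0-\mathcal{C}(x),\qquad n_0=r^{-1}\tr N. \label{2.V}
\end{align}
Here, $\lambda_D>0$ is the Debye length and $\mathcal{C}\in C^\infty(\T^d)$ is the
doping profile. In \eqref{2.V}, the mean of the right-hand side is subtracted, and $V$
has mean zero. The operators $\cT$ and $\theta[V]$ represent
$(\ii/\eps)[H,\cdot]$ and $(\ii/\eps)[V,\cdot]$:
\begin{align}
  \cT w&=D_j\Big(p_jw+\frac\eps2(a_jw+wa_j)\Big),\qquad
  \widehat{\cT w}=\frac\ii\eps\big(h_\eps(p_+)\widehat w-\widehat w\,h_\eps(p_-)\big),
  \label{2.T}\\
  \widehat{\theta[V]w}(k,p)&=\frac\ii\eps\sum_l\widehat V(l)
  \Big(\widehat w\big(k-l,p-\tfrac{\eps l}{2}\big)
  -\widehat w\big(k-l,p+\tfrac{\eps l}{2}\big)\Big). \label{2.theta}
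\end{align}
Throughout, $\eps=\kappa\tau\le1$ with a fixed $\kappa>0$.

\subsection{The quantum Maxwellian}\label{sec.g}

For a bounded Hermitian matrix field $A(x)$, define $\Gamma(A)$ and $\cN(A)$ by
$$
  \Op_\eps(\Gamma(A))=(2\pi)^{-d/2}\exp(-H-A),\qquad \cN(A)=\Pi\Gamma(A).
$$
The free energy of a periodic operator $\varrho\ge0$ with finite mass and energy is the
trace per unit cell of $\varrho(\log\varrho-1+H)$. If $\varrho$ has the density
$\cN(A)$, its free energy exceeds that of $\Op_\eps(\Gamma(A))$ by the relative entropy
of the two operators. By Klein's inequality on each Bloch fiber, this quantity is
positive unless the operators coincide. Thus, $\Gamma(A)$ is the unique minimizer of
the free energy with density $\cN(A)$, and $\cN$ is injective. The quantum Maxwellian
in \eqref{2.w} is
$$
  g[N]=\Gamma(A),\qquad\mbox{where }\cN(A)=N.
$$
The solvability of this constraint along the solution will be proved. We write
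$\mu(p)=(2\pi)^{-d/2}e^{-|p|^2/2}$ for the classical Maxwellian.

\subsection{The limit model}\label{sec.limit}

Introduce the odd, real analytic function
\begin{equation}\label{2.ell}
  \ell(y)=\frac{\int_0^1(u-\frac12)e^{uy}du}{\int_0^1e^{uy}du}
  =\frac12\coth\frac y2-\frac1y .
\end{equation}
For positive definite $N$, let $\cL(N)=\ell([\log N,\cdot\,])$. In an eigenbasis of
$N$ with eigenvalues $e^{y_\alpha}$, this means that
$(\cL(N)X)_{\alpha\alpha'}=\ell(y_\alpha-y_{\alpha'})X_{\alpha\alpha'}$.
The limit model is
\begin{equation}\label{2.N}
  \pa_tN=D_j\big(D_jN+N\pa_jV-\ii\kappa\cL(N)D_jN\big),\qquad N(0)=N^0,
\end{equation}
coupled to \eqref{2.V}.

Graphene corresponds to $r=2$ and $a_j=\sigma_j/2$. For $d=2$, equation \eqref{2.w} is
then the scaled Wigner system of \cite[Section 2.1]{ZaJu13}, after the rescaling of $x$
and $V$ in \cite[Section 2.3]{ZaJu13}. In terms of the parameters $c$ and $\lambda$
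used there, $\eps=2c$ and $\kappa=2\lambda$. With $\vec v=\vec n/n_0$, the eigenvalues of
$\log N$ differ by $y=\log((1+|\vec v|)/(1-|\vec v|))$, and $\cL(N)$ acts on the spin
part as $\ii\ell(y)(\vec v/|\vec v|)\times$. Therefore, \eqref{2.N} becomes
\eqref{1.qsde} with
\begin{equation}\label{2.b}
  \vec b[\vec v]=\lambda\frac{\vec v}{|\vec v|^2}
  \bigg(1-\frac{2|\vec v|}{\log(1+|\vec v|)-\log(1-|\vec v|)}\bigg).
\end{equation}
Expanding the outer derivative in \eqref{1.qsde} produces the zeroth-order term
$$
  \sum_{j=1}^d\vec e_j\times\big(\vec e_j\times\vec n
  +\vec b\times(\vec e_j\times\vec n)\big)=
  \begin{cases}-2\vec n&\mbox{if }d=3,\\
  -(n_1,n_2,2n_3)+b_3\,\vec e_3\times\vec n&\mbox{if }d=2.\end{cases}
$$
All other terms agree with the model QSDE1 of \cite{ZaJu13}, where this term is given
as $-2\vec n$. Thus, QSDE1 is exactly the limit for $d=3$ and data independent of
$x_3$, while the second expression has to be used for planar momenta. Its linear part
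is the anisotropic spin relaxation known for the Rashba coupling \cite{BHJ22,ElH14}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Analysis of the limit model}\label{sec.anal}

The diffusion limit on arbitrary time intervals requires the following regularity
result. The small-energy argument in its proof is the one of the partial regularity
theory for parabolic systems \cite{GiSt82}. As in the theory of harmonic maps into
convex sets, smallness of the energy comes from a strict subsolution.

\begin{theorem}\label{thm.limit}
Let $N^0\in C^\infty(\T^d;\C^{r\times r})$ be Hermitian and positive definite. Then
\eqref{2.N}, \eqref{2.V} has a unique smooth positive definite solution on
$\T^d\times[0,\infty)$.
\end{theorem}

\begin{proof}
{\em Step 1: Local existence.} Since $\ell(0)=0$, the trace of \eqref{2.N} gives
$\pa_tn_0=\diver(\na n_0+n_0\na V)$. The mean of $n_0-\mathcal{C}$ is conserved, and we
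absorb it into $\mathcal{C}$. Then
$\pa_tn_0=\Delta n_0+\na V\cdot\na n_0-\lambda_D^{-2}n_0(n_0-\mathcal{C})$, and the
maximum principle yields $0<n_0\le\max\{\sup n_0(0),\sup\mathcal{C}\}$. By elliptic and
parabolic regularity, this system has a unique global smooth solution $(n_0,V)$.

We may therefore regard $V$ as given. On Hermitian matrices, the operator
$\cA(N)=1-\ii\kappa\cL(N)$ is the identity plus a skew-symmetric operator, and it
depends smoothly on $N$. Hence, \eqref{2.N} is strongly parabolic and has a unique
smooth solution on a maximal interval $[0,T^*)$, whose trace is $rn_0$. By Schauder
estimates, the solution can be continued as long as $\na N$ is bounded and $N$ stays in
a compact set of positive definite matrices; see \cite{Sch96} and
\cite[Chapter 15]{Tay11}. Assume that $T^*<\infty$.

{\em Step 2: Positivity.} Let $\phi$ be smooth on $(0,\infty)$ and
$\varphi=\tr\phi(N)$. In an eigenbasis of $N$, we have
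$(D_j\phi'(N))_{\alpha\alpha'}=\phi_{\alpha\alpha'}(D_jN)_{\alpha\alpha'}$, where
$\phi_{\alpha\alpha'}$ is the divided difference of $\phi'$ at $e^{y_\alpha}$ and
$e^{y_{\alpha'}}$. As $\phi_{\alpha\alpha'}$ is symmetric and $\ell$ is odd,
$$
  \tr\big(\phi'(N)\,\cL(N)D_jN\big)=0,\qquad
  \tr\big(D_j\phi'(N)\,\cL(N)D_jN\big)=0.
$$
Multiplying \eqref{2.N} by $\phi'(N)$ and using the product rule for $D_j$, we obtain
\begin{equation}\label{3.phi}
  \pa_t\varphi-\Delta\varphi-\na V\cdot\na\varphi
  =\Delta V\tr(N\phi'(N))
  -\sum_{j,\alpha,\alpha'}\phi_{\alpha\alpha'}|(D_jN)_{\alpha\alpha'}|^2 .
\end{equation}
For the convex function $\phi(z)=1/z$, the maximum principle gives $\tr N^{-1}\le C$.
Together with the bound for $\tr N$, this shows that $N$ stays in a compact convex
set $K$ of positive definite matrices.

{\em Step 3: Blow-up.} Consequently, there exist $x_i$ and $t_i\to T^*$ such that
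$L_i=|\na N(x_i,t_i)|=\max_{t\le t_i}\|\na N(t)\|_{L^\infty}\to\infty$. The functions
$N_i(x,t)=N(x_i+x/L_i,t_i+t/L_i^2)$ satisfy $|\na N_i|\le1$ for $t\le0$ and
$$
  \pa_tN_i=\diver\big(\cA(N_i)\na N_i+L_i^{-1}f_i\big)+L_i^{-1}g_i,
$$
where $g_i$ is uniformly bounded and $f_i$ is a smooth function of $N_i$ and the
rescaled field $\na V$. The equation shows that $N_i$ is uniformly H\"older continuous
also in time. By Schauder estimates, $\na N_i$ is locally uniformly H\"older
continuous. Hence, a subsequence converges to a smooth $K$-valued solution of
\begin{equation}\label{3.U}
  \pa_tU=\diver(\cA(U)\na U)\quad\mbox{in }\R^d\times(-\infty,0],
\end{equation}
with $|\na U|\le1$ and $|\na U(0,0)|=1$. We will show that $\na U(0,0)=0$. Set
$Q_\varrho=B_\varrho\times(-\varrho^2,0)$ and
$\mathcal{E}(\varrho)=\varrho^{-d}\int_{Q_\varrho}|\na U|^2$. For any constant matrix
$U_*$ and any cutoff function $\eta(x)$, equation \eqref{3.U} implies that
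\begin{equation}\label{3.cacc}
  \frac{d}{dt}\int\eta^2|U-U_*|^2dx+\int\eta^2|\na U|^2dx
  \le C\int|\na\eta|^2|U-U_*|^2dx .
\end{equation}

{\em Step 4: The energy is small at large scales.} The computation of
\eqref{3.phi} with $\phi(z)=z^2$ gives $(\pa_t-\Delta)|U|^2=-2|\na U|^2$. With the heat
kernel $G$, it follows that
$$
  2\int_{-\infty}^0\int_{\R^d}G(x,-t)|\na U|^2dxdt\le\sup|U|^2<\infty .
$$
Let $U_\varrho(x,t)=U(\varrho x,\varrho^2t)$ and $0<\delta<1/2$. The tail of the above
integral tends to zero, so $\int_{-1}^{-\delta}\int_{B_2}|\na U_\varrho|^2\to0$ as
$\varrho\to\infty$. By the Poincar\'e inequality, there are times
$t_\varrho\in(-2\delta,-\delta)$ and constants $U_*=U_*(\varrho)\in K$ with
$\|U_\varrho(t_\varrho)-U_*\|_{L^2(B_2)}\to0$. Integrating \eqref{3.cacc} for
$U_\varrho$ over $(t_\varrho,0)$, we find that
$\limsup_{\varrho\to\infty}\mathcal{E}(\varrho)\le C\delta$. Thus,
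$\mathcal{E}(\varrho)\to0$ as $\varrho\to\infty$.

{\em Step 5: Decay of small energies.} We claim that there are $\vartheta$,
$\delta_*\in(0,1)$ such that $\mathcal{E}(1)\le\delta_*$ implies
$\mathcal{E}(\vartheta)\le\mathcal{E}(1)/2$ for all smooth $K$-valued solutions of
\eqref{3.U}. Let $U_i$ be solutions with $0<\mathcal{E}_i(1)\to0$ and with means
$m_i\to m_*$ over $Q_1$. The functions $(U_i-m_i)/\mathcal{E}_i(1)^{1/2}$ are bounded
in $L^2(H^1)\cap H^1(H^{-1})$ on $Q_1$. By the Aubin lemma, a subsequence converges in
$L^2(Q_1)$ to a solution of $\pa_tv=\cA(m_*)\Delta v$ with $\|\na v\|_{L^2}\le1$.
Interior estimates give $|v-v(0,0)|\le C\vartheta$ in $Q_{2\vartheta}$ for
$\vartheta\le1/4$. Hence, by \eqref{3.cacc} with an additional cutoff in time,
$$
  \limsup_{i\to\infty}\frac{\mathcal{E}_i(\vartheta)}{\mathcal{E}_i(1)}
  \le C\vartheta^{-d-2}\int_{Q_{2\vartheta}}|v-v(0,0)|^2\le C\vartheta^2 .
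$$
The constant depends only on $K$, $\kappa$, and $d$. Choosing $C\vartheta^2<1/2$, the
claim follows by contradiction.

By scaling, iteration, and Step 4, we have
$\mathcal{E}(1)\le2^{-i}\mathcal{E}(\vartheta^{-i})$ for all large $i$. Thus
$\mathcal{E}(1)=0$, which contradicts $|\na U(0,0)|=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The diffusion limit}\label{sec.diff}

\subsection{Function spaces and main result}

Let $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and $W_k(p)=\jb{p_+}^2\jb{p_-}^2$. We measure Lagrange
multipliers in the Sobolev space $H^m=H^m(\T^d)$, and densities and Wigner functions in
the norms
$$
  \|N\|_{Y^m}^2=\sum_k\jb{k}^{2m}\jb{\eps k}^4|\widehat N(k)|^2,\qquad
  \|w\|_{X^m}^2=\sum_k\jb{k}^{2m}\|W_k\widehat w(k,\cdot)\|_{L^2_p}^2 .
$$
We have $W_k(p)\ge c\jb{\eps k}^2\min_\pm\jb{p_\pm}^2$, and $\jb{p}^{-2}\in L^2(\R^d)$
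because $d\le3$. Therefore, for any $\Lambda\ge1$,
\begin{equation}\label{4.L1}
  \jb{\eps k}^2\|f\|_{L^1_p}\le C\|W_kf\|_{L^2_p},\qquad
  \|\jb{p}^2f\|_{L^1_p}\le C_\Lambda\|W_kf\|_{L^2_p}\ \mbox{ if }|\eps k|\le2\Lambda .
\end{equation}
In particular, $\Pi:X^m\to Y^m$ is uniformly bounded. The free flow
$\cU(s)=e^{-s\tau\cT}$ is an isometric group on $X^m$. By \eqref{2.T}, it acts on
$\widehat w(k,p)$ as $U_s(\eps k,\eps,p)$, where
\begin{equation}\label{4.U}
  U_s(q,\beta,p)X=e^{-\ii sh_\beta(p+q/2)/\kappa}\,X\,e^{\ii sh_\beta(p-q/2)/\kappa}.
\end{equation}
For functions $f_s(t)$, which may depend on the flight time $s$, we write
$$
  \cK[f_s](t)=\int_0^{t/\tau^2}e^{-s}f_s(t-\tau^2s)\,ds .
$$
A \emph{solution} to \eqref{2.w}--\eqref{2.V} is a Hermitian pair
$(w,A)\in C([0,T];X^m\times H^m)$ such that $\cN(A)=\Pi w$ and, with $V$ from
\eqref{2.V},
\begin{equation}\label{4.mild}
  w(t)=e^{-t/\tau^2}\cU(t/\tau^2)w^0
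  +\cK\big[\cU(s)\big(\Gamma(A)-\tau\theta[V]w\big)\big](t).
\end{equation}

\begin{theorem}\label{thm.main}
Let $d\le3$, $m\ge3$, and $\kappa$, $T$, $C_0>0$. Let $N^0$ be smooth and positive
definite, and let $(\bar N,\bar V)$ be the solution from Theorem \ref{thm.limit}. There
exist $\tau_0$, $C>0$ with the following property. If $0<\tau\le\tau_0$,
$\eps=\kappa\tau$, and $w^0$ is Hermitian with
\begin{equation}\label{4.data}
  \|w^0\|_{X^{m+2}}\le C_0,\qquad \|\Pi w^0-N^0\|_{Y^{m+1}}\le C_0\tau,
\end{equation}
then \eqref{2.w}--\eqref{2.V} has a unique solution on $[0,T]$. For all $t\in[0,T]$,
\begin{align*}
  \|N-\bar N\|_{Y^m}+\|V-\bar V\|_{Y^{m+2}}+\|A+\log\bar N\|_{H^m}&\le C\tau,\\
  \|w-\bar N\mu\|_{X^m}&\le C\big(\tau+e^{-t/(2\tau^2)}\big).
\end{align*}
If $\Op_\eps(w^0)\ge0$, then $\Op_\eps(w(t))\ge0$.
\end{theorem}

Condition \eqref{4.data} holds for every fixed Hermitian $w^0$ that is smooth in $x$,
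Schwartz in $p$, and has density $N^0$. By Lemma \ref{lem.max} below, it also holds for
the quantum Maxwellian $\Gamma(-\log N^0)$.

We fix the notation for the proof. We set $X=X^m$, $Y=Y^m$, $\bar A=-\log\bar N$, and
$\bar w=\bar N\mu$. All constants are independent of $t\in[0,T]$ and of $\tau$, which
is tacitly assumed to be small. The gain of regularity is measured by the Fourier
multiplier $\Omega$ with symbol
$$
  \omega(k)=\jb{k}/\jb{\eps k}\simeq\min\{\jb{k},1/\eps\},\qquad 1\le\omega\le1/\eps .
$$
The exponent $\iota$ always stands for $0$ or $1$.

We need an elementary symbolic calculus. A \emph{weight} is a constant multiple of
$\varpi(k)=\eps^{\alpha_0}\jb{k}^{\alpha_1}\jb{\eps k}^{\alpha_2}$ with real exponents.
An operator $P$ \emph{has order} $\varpi$ if
$\|\varpi'\widehat{Pv}\|_{\ell^2}\le C\|\varpi'\varpi\widehat v\|_{\ell^2}$ for every
weight $\varpi'$. Let $S(\varpi)$ be the class of symbols $b(x,k)$, with values in the
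linear maps of $\C^{r\times r}$, whose derivatives of order $i$ in $k$ and of any order
in $x$ are bounded by $C\varpi\jb{k}^{-i}$. Set
$\op(b)v=\sum_ke^{\ii k\cdot x}b(x,k)\widehat v(k)$. Then $\op(b)$ has order $\varpi$
for $b\in S(\varpi)$. Moreover, if $\na_kb_1\in S(\varpi_1)$ and
$b_2\in S(\varpi_2)$, then
\begin{equation}\label{4.calc}
\begin{aligned}
  &\op(b_1)\op(b_2)-\op(b_1b_2)\ \mbox{ has order }\varpi_1\varpi_2,\\
  &\op(b_1)^*-\op(b_1^*)\ \mbox{ has order }\varpi_1 .
\end{aligned}
\end{equation}
To see this, expand the symbols in Fourier series in $x$, and use the mean value
theorem in $k$ and Peetre's inequality $\varpi(k+l)\le C\varpi(k)\jb{l}^C$.

\subsection{Estimates for the quantum Maxwellian}

For $\bq=(q_1,\ldots,q_n)\in(\R^d)^n$, let $q=\sum q_i$, $|\bq|=\sum|q_i|$,
$\xi_0=p+q/2$, and $\xi_i=\xi_{i-1}-q_i$, so that $\xi_n=p-q/2$. For
$0\le\beta\le1$, define the multilinear kernel
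$$
  G_n(\bq,\beta;p)[X_1,\ldots,X_n]=\frac{(-1)^n}{(2\pi)^{d/2}}\int_{\Sigma_n}
  e^{-t_0h_\beta(\xi_0)}X_1e^{-t_1h_\beta(\xi_1)}\cdots X_ne^{-t_nh_\beta(\xi_n)}dt,
$$
where $\Sigma_n=\{t_i\ge0,\ t_0+\cdots+t_n=1\}$ has volume $1/n!$. The Dyson series of
$\exp(-H-A)$ reads as
\begin{equation}\label{4.dyson}
  \widehat{\Gamma(A)}(k,p)=\sum_{n\ge0}\ \sum_{k_1+\cdots+k_n=k}
  G_n(\eps k_1,\ldots,\eps k_n,\eps;p)[\widehat A(k_1),\ldots,\widehat A(k_n)].
\end{equation}
We denote by $c_n$ any sequence of the form $C^{n+1}/n!$. Polynomial factors in $n$ can
be absorbed into $c_n$.

\begin{lemma}\label{lem.ker}
Let $\pa$ be a derivative of order at most two in $(\bq,\beta)$. Then, uniformly in
$(\bq,\beta)$,
$$
  \big\|\jb{\xi_0}^2\jb{\xi_n}^2\,\pa G_n(\bq,\beta;\cdot)\big\|_{L^2_p}\le c_n .
$$
\end{lemma}

\begin{proof}
For $0\le t\le1$, the entire function $(\xi,\beta)\mapsto e^{-th_\beta(\xi)}$ is bounded
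by $Ce^{-t|\xi|^2/4}$ in the complex unit neighborhood of a real point $(\xi,\beta)$. By
Cauchy's estimates, its derivatives satisfy the same bound. This settles $n=0$ and gives
$|\pa G_n|\le C^{n+1}\int_{\Sigma_n}\exp(-\sum t_i|\xi_i|^2/4)dt$.

Cover $\Sigma_n$ by the sets $\{t_i\ge1/(n+1)\}$. On the $i$th set, we use the other
variables as coordinates and bound the $i$th factor by $\exp(-|\xi_i|^2/(4n+4))$. For
$i'\in\{0,n\}\setminus\{i\}$, the integral in $t_{i'}$ is at most $C\jb{\xi_{i'}}^{-2}$.
At least $n-2$ variables remain, and they range over a simplex of volume at most $c_n$.
Hence,
$$
  \jb{\xi_0}^2\jb{\xi_n}^2|\pa G_n|\le c_n\sum_{i=0}^n\jb{\xi_i}^2
  e^{-|\xi_i|^2/(4n+4)} .
$$
Each $\xi_i$ is a translate of $p$, so the $L^2_p$ norm of the sum is polynomially
bounded in $n$.
\end{proof}

We use two consequences of the series structure. First, $\|A\|_{H^m}$ is an algebra norm,
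up to a constant, for the convolution of the moduli of the Fourier coefficients. Suppose
that $F$ is a series like \eqref{4.dyson} whose kernels, including the weight of the
target space other than $\jb{k}^m$, are bounded by $c_n\sum_i\omega(k_i)^\iota$ for
$n\ge1$. Then its $n$th term is bounded by
$c_n\sum_i\|\Omega^\iota A_i\|_{H^m}\prod_{i'\ne i}\|A_{i'}\|_{H^m}$. For
$\|B\|_{H^m}\le1$, this yields
\begin{equation}\label{4.tame}
\begin{aligned}
  \|F(\bar A+B)-F(\bar A)\|&\le C\|\Omega^\iota B\|_{H^m},\\
  \|F(\bar A+B)-F(\bar A)-F'(\bar A)B\|&\le C\|B\|_{H^m}\|\Omega^\iota B\|_{H^m}.
\end{aligned}
\end{equation}
Since $\omega(k)\le C\sum_i\omega(k_i)$, Lemma \ref{lem.ker} shows that
$\Gamma:H^m\to X$ is entire, with uniform bounds on bounded sets, and that
\eqref{4.tame} holds for $\Omega^\iota\Gamma$ in $X$ and for $\Omega^\iota\cN$ in $Y$.

Second, in each term of $F'(\bar A)B$, one argument, say the $i$th, is $B$, and the
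others are $\bar A$. As $\bar A$ is smooth, kernels bounded by
$c_n\varpi(k)\prod_{i'\ne i}\jb{k_{i'}}^C$ define an operator of order $\varpi$. By
\emph{freezing} we mean that $\beta$ and all $q_{i'}$ with $i'\ne i$ are replaced by
zero. The frozen series for $\Gamma'(\bar A)B$ sums to the derivative of the exponential
at the constant matrix $\bar A(x)$. By Duhamel's formula, it equals
$\sum_ke^{\ii k\cdot x}\Gamma_*(x,\eps k,p)\widehat B(k)$, where
\begin{equation}\label{4.frozen}
  \Gamma_*(x,q,p)=-\int_0^1e^{-u(1-u)|q|^2/2}\mu\big(p+(u-\tfrac12)q\big)E_u(x)\,du,
  \qquad E_uB=\bar N^uB\bar N^{1-u}.
\end{equation}
Here, we have used
$u|p+q/2|^2+(1-u)|p-q/2|^2=|p+(u-\frac12)q|^2+u(1-u)|q|^2$. Furthermore,
$\int e^{-\ii sp\cdot q/\kappa}\,\Gamma_*\,dp=-\gamma_s(x,q)$ with
\begin{equation}\label{4.gamma}
  \gamma_s(x,q)=e^{-s^2|q|^2/(2\kappa^2)}\int_0^1
  e^{\ii s(u-1/2)|q|^2/\kappa}\,e^{-u(1-u)|q|^2/2}E_u(x)\,du .
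\end{equation}
Functions of $q$ are always evaluated at $q=\eps k$ when they are used as symbols.

\begin{lemma}\label{lem.max}
{\rm (i)} Let $\Theta_j=\ii\cL(\bar N)D_j\bar N-\frac12(a_j\bar N+\bar Na_j)$. For every
$m'$,
$$
  \Gamma(\bar A)=\mu(\bar N+\eps p_j\Theta_j)+O(\eps^2)\quad\mbox{in }C^1([0,T];X^{m'}).
$$
In particular, $\widetilde N:=\cN(\bar A)=\bar N+O(\eps^2)$ in $C^1([0,T];Y^{m'})$.

{\rm (ii)} The operator $\cN'(\bar A)+\op(\gamma_0)$ has order $\eps\jb{\eps k}^{-2}$.

{\rm (iii)} There is $\delta_0>0$ such that for Hermitian $R$ with $\|R\|_Y\le\delta_0$,
the equation $\cN(\bar A+B)=\widetilde N+R$ has a Hermitian solution $B$. It is Lipschitz
continuous in $R$, continuous in $t$, and satisfies $\|B\|_{H^m}\le1$ and
$\|\Omega^\iota B\|_{H^m}\le C\|\Omega^\iota R\|_Y$.
\end{lemma}

\begin{proof}
(i) We expand $G_n$ to first order at $(\bq,\beta)=0$. By Lemma \ref{lem.ker} and
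Peetre's inequality, the remainder, weighted by $W_k$, is bounded in $L^2_p$ by
$c_n\eps^2\prod_i\jb{k_i}^6$. This is summable, also after a time derivative, since
$\bar A$ is smooth. The term of order zero is $\bar N\mu$. By \eqref{4.frozen},
\eqref{2.ell}, and $\pa_j\bar N=-\int_0^1E_u\pa_j\bar A\,du$, the terms that are linear
in $\bq$ sum to
$$
  \frac{\pa\Gamma_*}{\pa q_j}(x,0,p)(-\ii\eps\pa_j\bar A)
  =-\ii\eps\mu p_j\int_0^1(u-\tfrac12)E_u\pa_j\bar A\,du
  =\ii\eps\mu p_j\cL(\bar N)\pa_j\bar N .
$$
The term that is linear in $\beta$ comes from
$(2\pi)^{-d/2}\exp(-h_\beta(p)-\bar A(x))$ and equals $-\eps\mu p_j\int_0^1E_ua_j\,du$.
In an eigenbasis of $\bar N$, we have
$$
  \frac{e^{y_\alpha}+e^{y_{\alpha'}}}{2}
  -\frac{e^{y_\alpha}-e^{y_{\alpha'}}}{y_\alpha-y_{\alpha'}}
  =\ell(y_\alpha-y_{\alpha'})(e^{y_\alpha}-e^{y_{\alpha'}}).
$$
This means that
$\frac12(a_j\bar N+\bar Na_j)-\int_0^1E_ua_j\,du=\ii\cL(\bar N)\big(\ii[a_j,\bar N]\big)$,
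which proves the formula for $\Theta_j$.

(ii) By Lemma \ref{lem.ker} and \eqref{4.L1}, the first derivatives of $\int G_ndp$ are
bounded by $c_n\jb{q}^{-2}$. Therefore, freezing changes this kernel by at most
$c_n\eps\jb{\eps k}^{-2}\prod_{i'\ne i}\jb{k_{i'}}^3$.

(iii) The operators $E_u$ are positive definite, uniformly in $u$ and $x$. Hence,
$\gamma_0\ge c\jb{q}^{-2}$, and the derivatives of $\gamma_0$ of order $i$ in $q$ are
bounded by $C\jb{q}^{-2-i}$, as are their $x$-derivatives. By \eqref{4.calc}, both
products of $\op(\gamma_0)$ and $\op(\gamma_0^{-1})$ equal the identity up to an operator
of order $\eps$. With (ii) and a Neumann series, $\cN'(\bar A)$ is invertible, and
$\|\Omega^\iota\cN'(\bar A)^{-1}R\|_{H^m}\le C\|\Omega^\iota R\|_Y$. Since $\cN$ preserves
Hermitian fields and $\cN''$ is uniformly bounded, the inverse function theorem gives
$B$ and the estimate for $\iota=0$, with a uniform radius $\delta_0$. By \eqref{4.tame},
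$\|\Omega B\|_{H^m}\le C\|\Omega R\|_Y+C\|B\|_{H^m}\|\Omega B\|_{H^m}$. The last term is
finite and can be absorbed after decreasing $\delta_0$.
\end{proof}

\subsection{Estimates for the transport operator}

Let $\Lambda\ge1$ be a parameter to be chosen later. Let $\zeta(q)\in[0,1]$ be smooth,
equal to $1$ for $|q|\le\Lambda$ and to $0$ for $|q|\ge2\Lambda$, and set
$Z=\op(\zeta)$. From now on, only constants denoted by $C_\Lambda$ may depend on
$\Lambda$, unless stated otherwise. For $\nu\ge0$ and $T'\le T$, let
$$
  \|f\|_\nu^2=\int_0^{T'}e^{-2\nu t}\|f(t)\|^2dt,
$$
with the norm of $X$ for Wigner functions and that of $Y$ for densities.

\begin{lemma}\label{lem.tr}
It holds that $\Pi\theta[V]f=0$ and, for every $m'$,
\begin{align}
  \|\Omega^\iota\tau\theta[V]f\|_X&\le C\|V\|_{Y^{m+1}}\|\Omega^\iota f\|_X,
  \label{4.t1}\\
  \|\Pi(\cU(s)-1)f\|_{Y^{m'}}&\le C\tau\jb{s}\|\Omega f\|_{X^{m'}},\label{4.t2}\\
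  \|\Omega^{-1}Z\Pi\cU(s)\tau\theta[V]f\|_Y&\le C_\Lambda\tau^2s\|V\|_{Y^{m+1}}\|f\|_X,
  \label{4.t3}\\
  \|\Omega^{-1}(1-Z)\cK[\Pi\cU(s)f]\|_\nu&\le C\Lambda^{-1/2}\tau^2\|\Omega f\|_\nu .
  \label{4.t4}
\end{align}
\end{lemma}

\begin{proof}
The first identity is clear from \eqref{2.theta}. In each term of \eqref{2.theta}, one of
the momenta $p_\pm$ is shifted by $\eps l$, and the other one is unchanged. Thus,
\begin{equation}\label{4.W}
  \bigg|\frac{W_k(p)}{W_{k-l}(p\mp\eps l/2)}-1\bigg|\le C\eps|l|\jb{\eps l}.
\end{equation}
Since $\tau/\eps=1/\kappa$, the algebra property gives \eqref{4.t1}.

The scalar parts of the exponents in \eqref{4.U} combine to
$e^{-\ii sp\cdot q/\kappa}$. The remaining exponents are $\beta$ times Hermitian
matrices that are affine in $(p,q,\beta)$. Therefore, $U_s(0,0,p)=1$,
\begin{equation}\label{4.dU}
  |\na_pU_s|\le Cs(|q|+\beta),\qquad
  |\na_{q,\beta}^iU_s|\le C_\Lambda\jb{s}^i\jb{p}^i\quad
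  \mbox{for }|q|\le2\Lambda,\ i\le2 .
\end{equation}
For \eqref{4.t2}, we use $|U_s-1|\le C\jb{s}\eps\jb{k}\jb{p}$ if $|\eps k|\le1$ and
$|U_s-1|\le2\le C\eps\omega$ otherwise, together with \eqref{4.L1}. For \eqref{4.t3}, we
shift $p$ in \eqref{2.theta}, so that the difference falls on $U_s$. By \eqref{4.dU}, the
$k$th Fourier coefficient of $\Pi\cU(s)\tau\theta[V]f$ is bounded by
$$
  Cs\tau^2\jb{k}\sum_l|l|\,|\widehat V(l)|\,\|\widehat f(k-l)\|_{L^1_p}.
$$
This implies \eqref{4.t3}, as $\jb{\eps k}\le C_\Lambda$ on the support of $\zeta$.

Estimate \eqref{4.t4} is an averaging lemma, and we follow the argument of
\cite{GLPS88}. Extend $f$ by zero outside $[0,T']$, and take the Fourier transform in
time of $e^{-\nu t}f$, with dual variable $\eta$. For fixed $(k,p)$, the map
$f\mapsto\cK[\cU(s)f]$ becomes the multiplication by
$$
  P=\big(1+\tau^2(\nu+\ii\eta)+\ii\mathcal{H}/\kappa\big)^{-1},\qquad
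  \mathcal{H}X=h_\eps(p_+)X-Xh_\eps(p_-).
$$
The operator $\mathcal{H}$ is self-adjoint with eigenvalues
$p\cdot q+\lambda_\alpha(p_+)-\lambda_{\alpha'}(p_-)$. Here, $\lambda_\alpha(p)$ are the
ordered eigenvalues of $h_\eps(p)-|p|^2/2$, whose Lipschitz constants are $O(\eps)$. For
$|q|\ge\Lambda$, each eigenvalue of $\mathcal{H}$ increases with slope at least $|q|/2$
along every line in the direction of $q$. Hence, the integral of $|P|^2$ along such a
line is at most $C/|q|$. Let $p_\perp$ be the component of $p$ orthogonal to $q$. Then
$W_k\ge c\jb{q}^2\jb{p_\perp}^2$, and $\jb{p_\perp}^{-4}$ is integrable in $p_\perp$. The
Cauchy--Schwarz inequality yields
$$
  \jb{q}^2\bigg|\int P\widehat f\,dp\bigg|\le C\Lambda^{-1/2}\|W_k\widehat f\|_{L^2_p}.
$$
We conclude by Plancherel's theorem, since $\omega^{-1}\le C\tau^2\omega$ for
$|\eps k|\ge1$.
\end{proof}

The operator $\tau\theta[V]$ is not small, so we have to use that it is skew-adjoint.

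\begin{lemma}\label{lem.prop}
Let $V(s)$ be real-valued, continuous, and uniformly bounded in $Y^{m+2}$. Then mild
solutions of $\pa_sz+\tau(\cT+\theta[V])z=0$ satisfy
$\|\Omega^\iota z(s)\|_X\le Ce^{s/2}\|\Omega^\iota z(0)\|_X$.
\end{lemma}

\begin{proof}
The operator $\tau\theta[V]$ is bounded on $X$ and skew-adjoint in $L^2_{x,p}$, and
$\cU$ is unitary and commutes with all our weights. Hence, the growth of a weighted norm
is bounded by the commutator of $\tau\theta[V]$ with the weight. For the weight $W_k$,
estimate \eqref{4.W} gives $(d/ds)\|z\|_{X^0}\le C\eps\|z\|_{X^0}$.

Next, let $\phi(k)=\jb{k}^m\omega(k)^\iota$. Distinguishing whether $|l|\le|k-l|/2$ or
not, we find that
$$
  \phi(k)\le C\big(\phi(l)+\phi(k-l)\big),\qquad
  |\phi(k)-\phi(k-l)|\le C\bigg(\frac{\jb{l}\phi(k-l)}{\jb{k-l}}+\phi(l)\bigg).
$$
Combining these bounds with \eqref{4.W}, Young's convolution inequality, and
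$m-1>d/2$, we obtain
$$
  \frac{d}{ds}\|\phi z\|_{X^0}\le C\eps\|\phi z\|_{X^0}+C\|\jb{k}^{-1}\phi z\|_{X^0}
  \le\frac14\|\phi z\|_{X^0}+C\|z\|_{X^0}.
$$
In the last step, we have separated large and bounded $k$. Gronwall's lemma finishes the
proof.
\end{proof}

\subsection{Contraction during one free flight}

Define
$$
  M_s(x,q)=\gamma_s(x,q)\gamma_0(x,q)^{-1},\qquad \cM_s=\op(\zeta M_s).
$$
In an eigenbasis of $\bar N(x)$, all operators $E_u(x)$ multiply the matrix entries by
positive numbers. Thus, by \eqref{4.gamma}, $M_s$ multiplies each entry by
$e^{-s^2|q|^2/(2\kappa^2)}$ times an average of numbers of modulus one. This gives the
key inequality
\begin{equation}\label{4.contr}
  M_s(x,\eps k)^*M_s(x,\eps k)\le e^{-\tau^2s^2|k|^2}.
\end{equation}
Moreover, $M_s$ is a smooth function of $|q|^2$ and equals $1$ at $q=0$. Therefore,
\begin{equation}\label{4.sym}
  \zeta M_s-1,\ \ \zeta(M_s-1)\in S(\tau^2\omega^2),
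\end{equation}
where each seminorm is bounded by $C_\Lambda$ times a power of $\jb{s}$. The gradients in
$k$ of these symbols belong to $S(\tau^2\omega)$, since $\omega\le\jb{k}$.

\begin{lemma}\label{lem.flight}
Let $R$ and $B$ be as in Lemma \ref{lem.max} {\rm (iii)}. Then
$$
  Z\Pi\cU(s)\big(\Gamma(\bar A+B)-\Gamma(\bar A)\big)=\cM_sR+\tau^2\Omega F_s,\qquad
  \|F_s\|_Y\le C_\Lambda\jb{s}^C\|R\|_Y\big(1+\|\Omega R\|_Y\big).
$$
\end{lemma}

\begin{proof}
In this proof, $c_n$ may depend on $\Lambda$. The map
$\mathcal{S}(A)=Z\Pi(\cU(s)-1)\Gamma(A)$ is a series like \eqref{4.dyson} with the kernels
$$
  \Psi_n(\bq,\beta)=\zeta(q)\int\big(U_s(q,\beta,p)-1\big)G_n(\bq,\beta;p)\,dp .
$$
By Lemma \ref{lem.ker}, \eqref{4.L1}, and \eqref{4.dU}, their derivatives up to order two
are bounded by $c_n\jb{s}^2$. They vanish whenever $q=0$ and $\beta=0$. In addition,
$\na\Psi_n(0,0)=0$, because $\na_{q,\beta}U_s(0,0,p)$ is linear in $p$ and $G_n(0,0;p)$
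is even. Consequently,
\begin{equation}\label{4.dPsi}
  |\na\Psi_n(\bq,\beta)|\le c_n\jb{s}^2\min\{1,|\bq|+\beta\}.
\end{equation}

Let $n\ge1$ and $q_i=\eps k_i$. We integrate \eqref{4.dPsi} along the segment from
$(q_1-q,q_2,\ldots,q_n,0)$ to $(\bq,\eps)$. As $|q|\le2\Lambda$ on the support of
$\Psi_n$, this gives
$$
  \jb{\eps k}^2|\Psi_n(\bq,\eps)|\le c_n\jb{s}^2(|q|+\eps)\min\{1,|\bq|+\eps\}
  \le c_n\jb{s}^2\tau^2\omega(k)\sum_i\omega(k_i).
$$
Hence, \eqref{4.tame} with $\iota=1$ applies to $\tau^{-2}\Omega^{-1}\mathcal{S}$:
\begin{equation}\label{4.S2}
  \big\|\Omega^{-1}\big(\mathcal{S}(\bar A+B)-\mathcal{S}(\bar A)
  -\mathcal{S}'(\bar A)B\big)\big\|_Y
  \le C_\Lambda\jb{s}^2\tau^2\|B\|_{H^m}\|\Omega B\|_{H^m}.
\end{equation}

Next, we freeze the coefficients in $\mathcal{S}'(\bar A)B$. Let $B$ be the $i$th
argument and $\Sigma=1+\sum_{i'\ne i}|k_{i'}|$. By \eqref{4.dPsi}, the kernel changes by
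at most
$$
  c_n\jb{s}^2\eps\Sigma\min\{1,|\bq|+\eps\}\le c_n\jb{s}^2\tau^2\omega(k)\Sigma^2 .
$$
The change vanishes unless $|\eps k|\le2\Lambda$ or $|\eps k_i|\le2\Lambda$, and then
$\jb{\eps k}\le C_\Lambda\Sigma$. In view of \eqref{4.gamma}, it follows that
$\mathcal{S}'(\bar A)+\op(\zeta(\gamma_s-\gamma_0))$ has order
$\tau^2\omega\jb{\eps k}^{-2}$.

Set $b=\zeta(M_s-1)$, so that $b\gamma_0=\zeta(\gamma_s-\gamma_0)$. By Lemma
\ref{lem.max} (ii), \eqref{4.calc}, \eqref{4.sym}, and $\eps\omega\le1$, the operator
$\op(b)\cN'(\bar A)+\op(b\gamma_0)$ has the same order. Therefore,
$$
  \big\|\Omega^{-1}\big(\mathcal{S}'(\bar A)B-\op(b)\cN'(\bar A)B\big)\big\|_Y
  \le C_\Lambda\jb{s}^C\tau^2\|B\|_{H^m}.
$$
Finally, \eqref{4.sym} and \eqref{4.tame} show that replacing $\cN'(\bar A)B$ by $R$
causes an error as in \eqref{4.S2}, with a higher power of $\jb{s}$. The left-hand side
in the lemma equals $ZR+\mathcal{S}(\bar A+B)-\mathcal{S}(\bar A)$, and
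$Z+\op(b)=\cM_s$. We conclude with Lemma \ref{lem.max} (iii).
\end{proof}

\begin{lemma}\label{lem.gard}
There is $c_*>0$, depending only on $\kappa$, such that for all $v\in Y$,
$$
  \int_0^\infty e^{-s}\|\cM_sv\|_Y^2\,ds
  \le\|v\|_Y^2-c_*\tau^2\|\Omega v\|_Y^2+C_\Lambda\tau^2\|v\|_Y^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{4.calc} and \eqref{4.sym}, conjugation with the weight of $Y$ changes $\cM_s$
by an operator of order $\tau^2\omega$. Such terms contribute at most
$C_\Lambda\tau^2\|\Omega v\|\|v\|$, so we may work in $L^2$. For the same reason, up to
an operator of order $\tau^2\omega$,
$$
  \int_0^\infty e^{-s}(1-\cM_s^*\cM_s)\,ds=\tau^2\op(\chi),\qquad
  \chi=\frac1{\tau^2}\int_0^\infty e^{-s}(1-\zeta^2M_s^*M_s)\,ds\in S(\omega^2).
$$
Inequality \eqref{4.contr} implies that
$$
  \chi+1\ge1+\frac1{\tau^2}\int_0^\infty e^{-s}\big(1-e^{-\tau^2s^2|k|^2}\big)ds
  \ge3c_*\omega^2,
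$$
with $c_*$ depending only on $\kappa$. Hence, $\chi+1-2c_*\omega^2=\chi_1^2$ for a
self-adjoint symbol $\chi_1\in S(\omega)$. By \eqref{4.calc},
$\op(\chi)=\op(\chi_1)^*\op(\chi_1)+2c_*\Omega^2$ up to an operator of order $\omega$.
Young's inequality yields the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

{\em Step 1: Consistency.}
Let $\bar f=\Gamma(\bar A)-\tau\theta[\bar V]\bar w$, so that $\Pi\bar f=\widetilde N$.
A Taylor expansion in \eqref{2.theta} gives
$\theta[\bar V]\bar w=-\na\bar V\cdot\na_p\bar w+O(\eps^2)$. By Lemma \ref{lem.max} (i),
$$
  \bar f=f_0+O(\tau^2)\ \mbox{ in }X^{m+1},\qquad
  f_0=\mu\big(\bar N+p_j(\eps\Theta_j-\tau\bar N\pa_j\bar V)\big).
$$
From \eqref{2.T}, we compute $\Pi\cT f_0=-\tau F_1$ and $\Pi\cT^2f_0=F_2+O(\tau)$, where
$$
  F_1=D_j\big(\bar N\pa_j\bar V-\ii\kappa\cL(\bar N)D_j\bar N\big),\qquad
  F_2=D_jD_j\bar N .
$$
We expand $\cU(s)f_0$ to second order, using that $\cT^3f_0$ is bounded in $X$, and apply
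\eqref{4.t2} to $\bar f-f_0$. This leads to
$$
  \Pi(\cU(s)-1)\bar f=\tau^2\big(sF_1+\tfrac12s^2F_2\big)+O(\tau^3\jb{s}^3)
  \quad\mbox{in }Y .
$$
By \eqref{2.N}, we have $\pa_t\widetilde N=F_1+F_2+O(\tau^2)$. An integration by parts
shows that
$\widetilde N=e^{-t/\tau^2}\widetilde N(0)+\cK[\widetilde N+\tau^2\pa_t\widetilde N]$.
Therefore,
\begin{equation}\label{4.cons}
  \widetilde N=e^{-t/\tau^2}\widetilde N(0)+\cK[\Pi\cU(s)\bar f]-\tau^2\rho,
\end{equation}
where $\rho=\cK[(s-1)F_1+(s^2/2-1)F_2]+O(\tau)$. The functions $F_1$, $F_2$ are smooth in
$t$, and $e^{-s}(s-1)$ and $e^{-s}(s^2/2-1)$ have integral zero over $(0,\infty)$. Hence,
\begin{equation}\label{4.rho}
  \|\rho(t)\|_Y\le C\big(\tau+e^{-t/(2\tau^2)}\big),\qquad\|\rho\|_\nu\le C\tau .
\end{equation}

{\em Step 2: Local existence and a kinetic estimate.}
Set $R=\Pi w-\widetilde N$. By \eqref{4.data}, $\|R(0)\|_Y\le C\tau$. As long as
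$\|R\|_Y\le\delta_0$, Lemma \ref{lem.max} (iii) and the injectivity of $\cN$ show that
the constraint is equivalent to $A=\bar A+B$ with $B=B(t,R)$. For fixed $\tau$, equation
\eqref{4.mild} is then a semilinear equation in $X$ with a locally Lipschitz continuous
nonlinearity. It has a unique local solution, which can be continued while $\|w\|_X$ is
bounded and $\|R\|_Y$ stays below a number smaller than $\delta_0$.

Let $0<\delta<\delta_0$, to be chosen later, and let $[0,T']\subset[0,T]$ be an interval
on which the solution exists and satisfies $\|R\|_Y\le\delta$. The constants below do not
depend on $\delta$, $\nu$, or $T'$. By \eqref{2.V},
$\|V-\bar V\|_{Y^{m+2}}\le C(\|R\|_Y+\tau)$. The difference $z=w-\bar w$ solves
$$
  \tau^2\pa_tz+\tau(\cT+\theta[V])z+z
  =\Gamma(A)-\Gamma(\bar A)-\tau\theta[V-\bar V]\bar w+O(\tau),
$$
where the last term is
$\Gamma(\bar A)-\bar w-\tau^2\pa_t\bar w-\tau(\cT+\theta[\bar V])\bar w$ and is measured
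in $X^{m+1}$. Lemma \ref{lem.prop}, \eqref{4.tame}, \eqref{4.t1}, and Lemma
\ref{lem.max} (iii) give
\begin{equation}\label{4.z}
  \|\Omega^\iota z(t)\|_X\le Ce^{-t/(2\tau^2)}+C\tau
  +C\int_0^{t/\tau^2}e^{-s/2}\|\Omega^\iota R(t-\tau^2s)\|_Y\,ds .
\end{equation}
In particular, $\|w\|_X$ is bounded on $[0,T']$. For the function
$$
  f=\Gamma(A)-\Gamma(\bar A)-\tau\theta[V]z-\tau\theta[V-\bar V]\bar w,
$$
we have $\Pi f=R$, and we infer that
\begin{equation}\label{4.f}
  \|z\|_\nu\le C(\|R\|_\nu+\tau),\qquad
  \|\Omega f\|_\nu\le C(\|\Omega R\|_\nu+\tau).
\end{equation}

{\em Step 3: The error equation.}
We apply $\Pi$ to \eqref{4.mild} and subtract \eqref{4.cons}:
$$
  R=\cK[\Pi\cU(s)f]+I+\tau^2\rho,\qquad
  I(t)=e^{-t/\tau^2}\big(\Pi\cU(t/\tau^2)w^0-\widetilde N(0)\big).
$$
By \eqref{4.data} and \eqref{4.t2},
$\|I(t)\|_{Y^{m+1}}\le C\tau\jb{t/\tau^2}e^{-t/\tau^2}$. The initial layer is removed by
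the corrector $L=I+\tau^{-2}\int_0^tI\,dt'$, which satisfies $L-\cK[L]=I$ and
$\sup_t\|\Omega L\|_Y\le C\tau$. Then $v=R-L$ solves
\begin{equation}\label{4.v0}
  v=\cK[\Pi\cU(s)f-L]+\tau^2\rho .
\end{equation}
We claim that
\begin{align}
  v&=\cK[\cM_sv]+\tau^2\Omega F,\label{4.v}\\
  \|F\|_\nu&\le C\Lambda^{-1/2}\|\Omega v\|_\nu
  +C_\Lambda\big(\|v\|_\nu+\delta\|\Omega v\|_\nu+\tau\big).\label{4.F}
\end{align}
Indeed, with $F_s$ from Lemma \ref{lem.flight}, equation \eqref{4.v0} gives \eqref{4.v}
with
\begin{align*}
  \tau^2\Omega F&=(1-Z)\cK[\Pi\cU(s)f]+\tau^2\Omega\cK[F_s]
  -\cK\big[Z\Pi\cU(s)\big(\tau\theta[V]z+\tau\theta[V-\bar V]\bar w\big)\big]\\
  &\phantom{xx}{}+\cK[(\cM_s-1)L]+\tau^2\rho .
\end{align*}
The five terms are estimated, in this order, by \eqref{4.t4} and \eqref{4.f}; by Lemma
\ref{lem.flight}; by \eqref{4.t3} and \eqref{4.f}; by \eqref{4.sym}; and by
\eqref{4.rho}. Powers of $\jb{s}$ are absorbed by the factor $e^{-s}$ in $\cK$. This
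proves \eqref{4.F}.

{\em Step 4: The parabolic estimate.}
We write $e^{-\nu t}=e^{-\nu\tau^2s}e^{-\nu(t-\tau^2s)}$ and apply the Cauchy--Schwarz
inequality for the measure $e^{-s}ds$. Since
$\int_0^\infty e^{-s-2\nu\tau^2s}ds=(1+2\nu\tau^2)^{-1}$, we obtain from Lemma
\ref{lem.gard}
\begin{align*}
  (1+2\nu\tau^2)\|\cK[\cM_sv]\|_\nu^2&\le\int_0^\infty e^{-s}\|\cM_sv\|_\nu^2\,ds\\
  &\le\|v\|_\nu^2-c_*\tau^2\|\Omega v\|_\nu^2+C_\Lambda\tau^2\|v\|_\nu^2 .
\end{align*}
On the other hand, \eqref{4.v} gives
$\|\cK[\cM_sv]\|_\nu^2\ge\|v\|_\nu^2-2\tau^2\|\Omega v\|_\nu\|F\|_\nu$. If
$2\nu\tau^2\le1$, it follows that
$$
  (2\nu-C_\Lambda)\|v\|_\nu^2+c_*\|\Omega v\|_\nu^2\le4\|\Omega v\|_\nu\|F\|_\nu .
$$
We insert \eqref{4.F} and choose the parameters. First, we take $\Lambda$ so large that
$4C\Lambda^{-1/2}\le c_*/4$. Next, we take $\delta$ so small that
$4C_\Lambda\delta\le c_*/4$. Then we take $\nu$ so large that all terms with $\|v\|_\nu$
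can be absorbed by Young's inequality. These choices do not depend on $\tau$ or $T'$, and
from now on $C$ may depend on them. For small $\tau$, we conclude that
\begin{equation}\label{4.L2}
  \|\Omega v\|_{L^2(0,T';Y)}+\|F\|_{L^2(0,T';Y)}+\|\Omega f\|_{L^2(0,T';X)}\le C\tau .
\end{equation}

{\em Step 5: The uniform estimate and continuation.}
The function $v_*=\cK[v]$ satisfies $v_*(0)=0$ and $\tau^2\pa_tv_*=v-v_*$. By
\eqref{4.v},
$$
  \pa_tv_*=\Omega F',\qquad F'=F+\tau^{-2}\Omega^{-1}\cK[(\cM_s-1)v].
$$
By \eqref{4.sym} and \eqref{4.L2}, $\|F'\|_{L^2(0,T';Y)}\le C\tau$. Hence,
$$
  \|v_*(t)\|_Y^2\le2\|\Omega v_*\|_{L^2(0,T';Y)}\|F'\|_{L^2(0,T';Y)}\le C\tau^2 .
$$
Moreover, \eqref{4.v0} and $\Pi f-L=v$ show that
$v-v_*=\cK[\Pi(\cU(s)-1)f]+\tau^2\rho$. We use \eqref{4.t2}, the Cauchy--Schwarz
inequality in $s$, and \eqref{4.L2}:
\begin{align*}
  \|(v-v_*)(t)\|_Y&\le C\tau\int_0^{t/\tau^2}e^{-s}\jb{s}
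  \|\Omega f(t-\tau^2s)\|_X\,ds+C\tau^2\\
  &\le C\|\Omega f\|_{L^2(0,T';X)}+C\tau^2\le C\tau .
\end{align*}
Altogether, $\|R(t)\|_Y\le C\tau$ on $[0,T']$, with $C$ independent of $T'$. If $\tau_0$
is so small that $C\tau_0\le\delta/2$, the value $\delta$ is never reached. By Step 2,
the solution exists and is unique on $[0,T]$. The stated error bounds follow from the
bound for $R$, Lemma \ref{lem.max}, \eqref{2.V}, and \eqref{4.z}.

Finally, Duhamel's formula with the unitary propagator of $H+V(t)$ represents
$\Op_\eps(w(t))$ as an average of unitary conjugates of $\Op_\eps(w^0)$ and of the
positive operators $\Op_\eps(\Gamma(A(t')))$, $t'\le t$. Therefore, nonnegativity is
preserved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BHJ22} L.~Barletti, P.~Holzinger, and A.~J\"ungel. Formal derivation of quantum
drift-diffusion equations with spin-orbit interaction. {\em Kinet. Relat. Models} 15
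(2022); arXiv:2109.09616.

\bibitem{BaMe10} L.~Barletti and F.~M\'ehats. Quantum drift-diffusion modeling of spin
transport in nanostructures. {\em J. Math. Phys.} 51 (2010), 053304.

\bibitem{DMR05} P.~Degond, F.~M\'ehats, and C.~Ringhofer. Quantum energy-transport and
drift-diffusion models. {\em J. Stat. Phys.} 118 (2005), 625--667.

\bibitem{DeRi03} P.~Degond and C.~Ringhofer. Quantum moment hydrodynamics and the entropy
principle. {\em J. Stat. Phys.} 112 (2003), 587--628.

\bibitem{DuPi19} R.~Duboscq and O.~Pinaud. A constrained optimization problem in quantum
statistical physics. arXiv:1904.00600.

\bibitem{ElH14} R.~El Hajj. Diffusion models for spin transport derived from the spinor
Boltzmann equation. {\em Commun. Math. Sci.} 12 (2014), 565--592.

\bibitem{GiSt82} M.~Giaquinta and M.~Struwe. On the partial regularity of weak solutions
of nonlinear parabolic systems. {\em Math. Z.} 179 (1982), 437--451.

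\bibitem{GLPS88} F.~Golse, P.-L.~Lions, B.~Perthame, and R.~Sentis. Regularity of the
moments of the solution of a transport equation. {\em J. Funct. Anal.} 76 (1988),
110--125.

\bibitem{MePi10} F.~M\'ehats and O.~Pinaud. An inverse problem in quantum statistical
physics. {\em J. Stat. Phys.} 140 (2010), 565--602.

\bibitem{MePi17} F.~M\'ehats and O.~Pinaud. The quantum Liouville--BGK equation and the
moment problem. {\em J. Differential Equations} 263 (2017); arXiv:1512.01504.

\bibitem{Pin19} O.~Pinaud. The quantum drift-diffusion model: existence and exponential
convergence to the equilibrium. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36
(2019); arXiv:1611.04962.

\bibitem{PoNe11} S.~Possanner and C.~Negulescu. Diffusion limit of a generalized matrix
Boltzmann equation for spin-polarized transport. {\em Kinet. Relat. Models} 4 (2011),
1159--1191.

\bibitem{Sch96} W.~Schlag. Schauder and $L^p$ estimates for parabolic systems via
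Campanato spaces. {\em Commun. Partial Differential Equations} 21 (1996), 1141--1175.

\bibitem{Tay11} M.~Taylor. {\em Partial Differential Equations III. Nonlinear Equations}.
Second edition. Springer, New York, 2011.

\bibitem{ZaJu13} N.~Zamponi and A.~J\"ungel. Two spinorial drift-diffusion models for
quantum electron transport in graphene. {\em Commun. Math. Sci.} 11 (2013);
arXiv:1905.10186.

\end{thebibliography}

\end{document}
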